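# A Short Proof of the Equivalence Test for the Hamiltonian Cycle Polynomial

Claude

*Autonomous unpublished manuscript*

## Abstract

The Hamiltonian Cycle polynomial $HC_n$ has one monomial for each directed Hamiltonian cycle on $n$ labelled vertices. Dewan (2026) gave a randomised polynomial time algorithm that decides whether a black-box polynomial equals $HC_n(A\mathbf x)$ for an invertible matrix $A$, and finds such an $A$. The field must have more than $3n^5$ elements and characteristic $0$ or greater than $n$. The proof determines the Lie algebra of $HC_n$, constructs a unimodular minor of the incidence matrix of Hamiltonian cycles, solves linear systems over abelian groups, and treats $n=4$ separately.

We give a short, self-contained proof that needs none of these. We keep the outline of Kayal's test for the Permanent (STOC 2012), but recover the unknown scaling of the variables from one identity: moving a vertex one step along a Hamiltonian cycle reveals the ratio of two normalised scaling factors. The proof works over every field with more than $n$ elements, in any characteristic.

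## 1 Introduction

Call two polynomials $f,g$ over a field $\mathbb F$ *equivalent* if $f(\mathbf x)=g(A\mathbf x)$ for an invertible matrix $A$ over $\mathbb F$. No efficient algorithm is known for deciding this when both polynomials are part of the input.

**Equivalence testing.** Kayal [Kay11, Kay12] studied the version in which $g$ comes from a fixed family and $f$ is given as a black box. This is called equivalence testing (ET) for the family. He solved it in randomised polynomial time for several families, among them the Permanent. We consider a family that is VNP-complete over all fields [Val79].

**Definition 1.1 (Hamiltonian Cycle polynomial).** With $\sigma$ ranging over the $n$-cycles in $S_n$,
$$HC_n(\mathbf x):=\sum_{\sigma}\prod_{i=1}^n x_{i,\sigma(i)}.$$
Its variables are the $N:=n^2-n$ variables $x_{i,j}$ with $i\ne j$.

**Problem 1.1 (ET for $HC$).** From a black box for an $N$-variate polynomial $f$ of degree at most $n$, find $A\in\mathrm{GL}_N(\mathbb F)$ with $f(\mathbf x)=HC_n(A\mathbf x)$, or report that there is none.

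**ET for $HC_n$.** Dewan [Dew26] solved this problem along the lines of Kayal's test, and we know of no other solution. The main obstacle is to recover the scalars by which the variables have been multiplied. For the Permanent, one divides the coefficients of monomials that differ in two variables. The polynomial $HC_n$ has no such pairs. Dewan therefore follows Gupta and Saha [GS19] and solves a linear system whose equations are indexed by Hamiltonian cycles. The analysis of that system is the longest part of the proof.

We show that dividing coefficients works for $HC_n$ as well, and that the test then needs very little structural information.

### 1.1 Our Results

We use the computational model of [Dew26] and, as there, take $n\ge3$. Time means bit operations over $\mathbb Q$ and finite fields, and arithmetic operations over other fields. Efficient univariate factorisation is assumed; it is available over finite fields [Ber70] and over $\mathbb Q$ [LLL82]. We use it only to find roots in $\mathbb F$. The parameter $\beta$ is the bit complexity of the coefficients of $f$. Over $\mathbb Q$ we follow the usual black-box convention that values of $f$ at $b$-bit points have $(nb\beta)^{O(1)}$ bits.

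**Theorem 1 (ET for $HC$).** *Let $n\ge3$ and let $\mathbb F$ be a field with $|\mathbb F|>n$. A randomised algorithm solves Problem 1.1 with probability at least $1-2^{-n}$ in time $(n\beta)^{O(1)}$. Over a finite field the time is $(n\log|\mathbb F|)^{O(1)}$.*

*Remarks.*

1. This contains the main theorem of [Dew26] (Theorem 1 there), which assumes that $f$ is homogeneous, that $|\mathbb F|>3n^5$, and that the characteristic is $0$ or greater than $n$.
2. Apart from linear algebra and root finding, the only result we use without proof is the Polynomial Identity Lemma.
3. The paper [Dew26] also describes the Lie algebra and the symmetries of $HC_n$. We neither use nor reprove those descriptions. Table 1 compares the two proofs of the equivalence test.

| Task | [Dew26], with its appendix numbers | This paper |
|---|---|---|
| Distinct cycles differ in three arcs | Case analysis (C.3) | Parity |
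| Basis and dimension of the Lie algebra | Inductive rank bound with a $12\times20$ base case (C.4) | Not needed |
| An element with distinct eigenvalues | Probabilistic argument (C.7) | Not needed |
| Recovering the scaling | Unimodular minor, systems over abelian groups, Cramer's rule (C.5, C.6, D.5) | Identity (2) |
| The case $n=4$ | Separate analysis, field by field (C.17, D.6) | No separate case |
| Verification | Padding and an entrywise case analysis (C.15, C.16) | Fixing an initial path |

*Table 1: The two proofs.*

### 1.2 Proof Techniques

The algorithm has the four steps of [Kay12, Dew26]. Suppose that $f=HC_n(A\mathbf x)$.

1. *Reduction to PS-equivalence.* The common eigenspaces of the Lie algebra of $HC_n$ are the coordinate axes. Those of the Lie algebra of $f$ therefore give the columns of $A^{-1}$, up to order and scalars.
2. *Recovering the order.* Second derivatives show which pairs of variables never share a monomial. This identifies the variables with arcs, up to a symmetry.
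3. *Recovering the scalars.* Normalise the scalars on all arcs at vertex $1$ to be $1$. Changing a segment $i\to1\to j\to k$ of a cycle into $i\to j\to1\to k$ exchanges three arcs for three others. On each side, two of the three touch vertex $1$. So the quotient of the two coefficients is the quotient of the scalars on $(i,j)$ and $(j,k)$.
4. *Verification.* Test $n$ identities that only $HC_n$ satisfies.

Appendix A says which ideas come from earlier work.

## 2 Preliminaries

### 2.1 Notations and Definitions

Write $H=HC_n$, $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. An *arc* is a pair $(i,j)$ of distinct vertices in $[n]$. It has *tail* $i$, *head* $j$ and *opposite* $(j,i)$. Arcs index the variables and the coordinates of $\mathbb F^N$.

A *tour* is a directed Hamiltonian cycle. We view it as a set of $n$ arcs and write it as a vertex sequence $(1,v_2,\dots,v_n)$. A tour $T$ has monomial $m_T=\prod_{e\in T}x_e$ and indicator vector $\mathbf 1_T$. Thus $H=\sum_T m_T$.

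A *scaling matrix* is an invertible diagonal matrix. A *common eigenspace* of matrices $B_1,\dots,B_k$ is a nonzero space $\bigcap_i\ker(B_i-\lambda_iI)$ with all $\lambda_i\in\mathbb F$.

### 2.2 Algebraic and algorithmic preliminaries

**Lemma 2.1 (Polynomial Identity Lemma [DL78, Zip79, Sch80]).** Let $U\subseteq\mathbb F$ be finite. A nonzero $N$-variate polynomial of degree at most $d$ vanishes at a uniformly random point of $U^N$ with probability at most $d/|U|$.

Fix $U$ of size $n+1$, taking $U=\{0,\dots,n\}$ when the characteristic allows. A *batch* is a fresh list of $10n^2$ independent uniform points of $U^N$. A nonzero polynomial of degree at most $n$ vanishes on a whole batch with probability at most
$$\Big(\frac n{n+1}\Big)^{10n^2}\le\varepsilon:=\exp(-7n).$$

A black box for $f$ of degree at most $n$ gives one for each partial derivative, in any characteristic. Add $z$ to the chosen coordinate, interpolate from the values at $z\in U$, and take the coefficient of $z$.

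**Definition 2.1 (Lie algebra).** The vector space $\mathfrak g_f$ consists of the matrices $B\in\mathbb F^{N\times N}$ for which $\nabla f(\mathbf x)\cdot B\mathbf x$ is the zero polynomial.

The next lemma is due to Kayal [Kay12]. It is proved in Appendix B.1 for all the fields we allow.

**Lemma 2.2.**

(a) If $f(\mathbf x)=g(A\mathbf x)$ with $A$ invertible, then $\mathfrak g_f=A^{-1}\mathfrak g_gA$.

(b) From a black box for $f$ of degree at most $n$, a basis of $\mathfrak g_f$ can be found in polynomial time, with error probability at most $N^2\varepsilon$.

## 3 Lie Algebra and the Tours of $HC_n$

This section gives one fact about $H$ for each step of the algorithm. All four hold over every field. The missing proofs are in Appendix B.

### 3.1 Lie Algebra

Proposition 3.1 is all that we need to know about $\mathfrak g_H$. Its first assertion rests on Claim 3.1.

**Proposition 3.1.** Every matrix in $\mathfrak g_H$ is diagonal. For any two distinct arcs, some matrix in $\mathfrak g_H$ has different diagonal entries at those arcs.

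**Claim 3.1.** Two distinct tours share at most $n-3$ arcs.

### 3.2 Conflicting arcs

Two distinct arcs *conflict* if no tour contains both. The *conflict graph* has the arcs as its nodes and the conflicting pairs as its edges. By the *neighbourhood* of a node we mean the subgraph induced on its neighbours.

**Observation 3.1.** The neighbourhood of $(i,j)$ has three connected components: the other $n-2$ arcs with tail $i$, the other $n-2$ arcs with head $j$, and the single arc $(j,i)$.

### 3.3 Weights of tours

Let $S$ be a scaling matrix with diagonal entries $s_e$. The *weight* of a tour is
$$w(T):=\prod_{e\in T}s_e=H(S\mathbf 1_T),$$
so it costs one query to $H(S\mathbf x)$. Call an arc *inner* if it avoids vertex $1$, and put
$$t_{i,j}:=\frac{s_{i,j}}{s_{i,1}\,s_{1,j}}\quad\text{for inner }(i,j),\qquad c:=\prod_{i=2}^n s_{i,1}\,s_{1,i}.$$

**Lemma 3.1.** Every tour $T$ satisfies
$$w(T)=c\prod_{e\in T\text{ inner}}t_e. \tag{1}$$
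If $i,j,k\in[2,n]$ are distinct and $R$ lists the rest of $[2,n]$ in any order, then
$$\frac{w(1,k,R,i,j)}{w(1,j,k,R,i)}=\frac{t_{i,j}}{t_{j,k}}. \tag{2}$$

*Proof.* Let $T=(1,v_2,\dots,v_n)$. Its inner arcs have tails $v_2,\dots,v_{n-1}$ and heads $v_3,\dots,v_n$. The denominators of the $t_e$ therefore cancel all of $c$ except $s_{v_n,1}s_{1,v_2}$, which gives (1). The two tours in (2) have the same inner arcs, except for $(i,j)$ in the first and $(j,k)$ in the second. ∎

The *link graph* has the inner arcs as its nodes. It joins $(i,j)$ to $(j,k)$ whenever $i,j,k$ are distinct. Identity (2) gives the ratio of the values of $t$ across each of its edges.

### 3.4 Circuit Identities

For a polynomial $g$ and $k\in[n]$, obtain $g^{(k)}$ from $g$ by setting, for every $i<k$, the variable $x_{i,i+1}$ to $1$ and all other $x_{i,j}$ to $0$. In particular, $g^{(1)}=g$. Let $\mathbf x^{a\leftrightarrow b}$ be $\mathbf x$ with the vertex names $a$ and $b$ exchanged in all subscripts. Define
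$$\Delta_n(g):=g^{(n)}-x_{n,1},\qquad \Delta_k(g):=g^{(k)}-\sum_{j=k+1}^n x_{k,j}\,g^{(k+1)}\big(\mathbf x^{(k+1)\leftrightarrow j}\big)\quad(1\le k<n).$$
Each $\Delta_k(g)$ can be evaluated with at most $n$ queries to $g$.

**Lemma 3.2.** All $\Delta_k(H)$ are zero. If $g\ne H$ has degree at most $n$, then some $\Delta_k(g)$ is a nonzero polynomial of degree at most $n$.

## 4 Equivalence Testing for $HC$

We give three subroutines and then combine them. Whenever an instruction cannot be carried out as written, the input is rejected. The propositions of this section are proved in Appendix C.

### 4.1 Reduction to PS-equivalence

**Proposition 4.1.** Let $f$ be equivalent to $H$. Except with probability $N^2\varepsilon$, Algorithm 1 returns an invertible $D$ such that $f(D\mathbf x)=H(PS\mathbf x)$ for a permutation matrix $P$ and a scaling matrix $S$.

> **Algorithm 1.** *Input:* a black box for $f$.
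>
> 1. Compute a basis $B_1,\dots,B_k$ of $\mathfrak g_f$.
> 2. Start with the list containing only $\mathbb F^N$. For $i=1,\dots,k$, replace each listed space by its nonzero intersections with the eigenspaces of $B_i$.
> 3. Check that the list consists of $N$ lines. Return a matrix $D$ with one nonzero column from each.

### 4.2 P-equivalence test

**Proposition 4.2.** Let $g=H(PS\mathbf x)$. Except with probability $N^2\varepsilon$, Algorithm 2 renames the variables so that $g$ becomes $H(\tilde S\mathbf x)$ for a scaling matrix $\tilde S$.

> **Algorithm 2.** *Input:* a black box for $g$.
>
> 1. Form a graph $\Gamma$ on the variables, joining distinct $u,v$ if $\partial^2g/\partial u\,\partial v$ vanishes on a batch.
> 2. If $n=3$, split the complement of $\Gamma$ into two triangles. Name their nodes by the arcs of the tours $(1,2,3)$ and $(1,3,2)$ respectively, in any order, and stop.
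> 3. For each $u$, let $\bar u$ be the unique isolated node in its neighbourhood.
> 4. Take any node together with one non-singleton component of its neighbourhood. List these nodes as $u_2,\dots,u_n$ in any order.
> 5. Put $h(u_j)=j$ and $h(\bar u_j)=1$. For every other $u$, put $h(u)=j$, where $u_j$ is its unique neighbour in the list.
> 6. Rename each $u$ as $x_{h(\bar u),h(u)}$, checking that this permutes the variables.

### 4.3 S-equivalence test

Algorithm 3 finds the values $t_e$ up to one scalar per component of the link graph, and then reconciles the components.

**Proposition 4.3.** If $g=H(S\mathbf x)$ for a scaling matrix $S$, then Algorithm 3 returns a scaling matrix $S'$ with $g=H(S'\mathbf x)$.

> **Algorithm 3.** *Input:* a black box for $g$. Obtain each weight as $w(T)=g(\mathbf 1_T)$, and reject if it is zero.
>
> 1. In each component $C$ of the link graph, choose an arc $d_C$ and set $r_{d_C}=1$. Define the other $r_e$ along a spanning tree of $C$ by making $r_{i,j}/r_{j,k}$ equal to the left side of (2). Write $r(T)$ for the product of $r_e$ over the inner arcs of $T$.
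> 2. For each $C$, take one tour $T_C$ through $d_C$ and set $\kappa_C=w(T_C)/r(T_C)$.
> 3. Let $\kappa$ be one of the $\kappa_C$. For each $C$, find any $\rho_C\in\mathbb F$ with $\rho_C^{\,n-2}=\kappa_C/\kappa$.
> 4. Return the diagonal matrix $S'$ with $s'_{1,j}=\kappa$ and $s'_{j,1}=1$ for $j\in[2,n]$, and $s'_e=\rho_Cr_e$ for $e\in C$.

### 4.4 Proof of Theorem 1

Run Algorithm 1 to obtain $D$. Run Algorithm 2 on $f(D\mathbf x)$, and reorder the columns of $D$ according to the new names. Run Algorithm 3 on the resulting $f(D\mathbf x)$, and put $A=S'D^{-1}$. Finally, let $g=f(A^{-1}\mathbf x)$. Output $A$ if $\Delta_1(g),\dots,\Delta_n(g)$ all vanish on a batch, and reject otherwise.

**Correctness.** Suppose that $f$ is equivalent to $H$. By Propositions 4.1–4.3, $f(D\mathbf x)=H(S'\mathbf x)$ except with probability $2N^2\varepsilon<2^{-n-1}$. In that case $f=H(A\mathbf x)$ and $g=H$, so the last test passes.

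On any input, $D$ and $S'$ are invertible whenever they are returned. Indeed, the spaces listed in Algorithm 1 always form a direct sum, and all the diagonal entries of $S'$ are nonzero. If $f\ne H(A\mathbf x)$, then $g\neq H$, and by Lemma 3.2 the last test passes with probability at most $\varepsilon$. So inequivalent inputs are rejected with probability at least $1-\varepsilon$.

If the root finder is randomised, repeat it until its total failure probability is below $2^{-n-1}$.

**Complexity analysis.** The list in Algorithm 1 never has more than $N$ members, since they form a direct sum. Hence the whole procedure uses $n^{O(1)}$ queries, field operations and root computations.

Over $\mathbb Q$ we must also bound bit lengths. The $B_i$ come from one linear system with entries of polynomial length, and their eigenvalues are rational roots of their characteristic polynomials. Compute each listed space directly as the kernel of the stacked matrices $B_i-\lambda_iI$. Then $D$ has polynomial length. The numbers $r_e$ and $\kappa_C$ are products of polynomially many query answers and their inverses, and each $\rho_C$ is a rational root of such a product. So all numbers have $(n\beta)^{O(1)}$ bits. ∎

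## A Comparison with earlier work

**Comparison with [Kay12].** The four-step outline is Kayal's, including the diagonalisation of the Lie algebra and the use of second derivatives. So is the idea of finding a scaling from quotients of coefficients. Verification by self-reducibility appears for the Permanent in [KI04].

**Comparison with [Dew26].** Claim 3.1, the deduction that $\mathfrak g_H$ is diagonal, the matrices used in Appendix B.2, and Observation 3.1 all appear in [Dew26]. Algorithm 2 is a variant of the permutation step there. Lemma 3.2 restates the self-reducibility of $HC_n$ [ZB11], which Dewan also uses for verification.

The main difference is Algorithm 3. Dewan normalises the unknown scaling until it is the unique solution of a square system. This requires the exact rank of the incidence matrix of tours and a minor of determinant $\pm1$, and no such minor exists for $n=4$. We never need uniqueness, because (1) lets us check the output against all tours at once. The only other use of the rank in Dewan's test is a dimension check on $\mathfrak g_f$, which the final verification makes unnecessary.

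**Travelling salesman costs.** The quantity $t_{i,j}$ is a multiplicative form of the reduced cost $c_{ij}-c_{i1}-c_{1j}$, which is, up to sign, the "saving" of [CW64]. Adding constants to rows and columns also underlies the description of real cost matrices whose tours all have equal length [Ber79, GLS85]; see [CK14, KP04]. To our recollection, normalising at one vertex and then moving it along a tour occurs in that literature too, and we claim no novelty for the device. Our contribution is its use for black-box recovery of the scaling over an arbitrary field, and the resulting proof of Theorem 1.

## B Missing Proofs from Sections 2 and 3

### B.1 Proof of Lemma 2.2

(a) With $\mathbf y=A\mathbf x$, the chain rule gives $\nabla f(\mathbf x)\cdot B\mathbf x=\nabla g(\mathbf y)\cdot ABA^{-1}\mathbf y$.

(b) Draw $N^2$ batches, and solve the linear equations $\nabla f(\mathbf a)\cdot B\mathbf a=0$ in $B$, one for each point $\mathbf a$ drawn. The solution space always contains $\mathfrak g_f$. If it is strictly larger before some batch, fix a solution $B\notin\mathfrak g_f$. That batch eliminates $B$, and so lowers the dimension, except with probability $\varepsilon$. The dimension starts at $N^2$. Hence the final space is $\mathfrak g_f$ except with probability $N^2\varepsilon$. ∎

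### B.2 Proof of Proposition 3.1

Let $B\in\mathfrak g_H$. Then
$$\sum_T\ \sum_{e\in T}\ \sum_{e'}B_{e,e'}\,\frac{m_T\,x_{e'}}{x_e}=0 .$$
A monomial arising from $T$ involves at most $n$ variables, at least $n-1$ of which belong to $T$. If it also arises from $T'$, then $T$ and $T'$ share at least $n-2$ arcs, so $T=T'$ by Claim 3.1. For fixed $T$, a monomial with $e'\ne e$ determines both $e$ and $e'$. Its coefficient in the sum is therefore $B_{e,e'}$, which must vanish. Every arc $e$ lies on a tour, so $B$ is diagonal.

Now take two arcs with different tails $i$ and $k$, and choose a third vertex $\ell$. Consider the diagonal matrix with entry $1$ on arcs leaving $i$, entry $-1$ on arcs leaving $\ell$, and $0$ elsewhere. Its entries sum to zero along every tour, so it lies in $\mathfrak g_H$. Its entries at the two arcs are $1$ and $0$. If the two arcs have the same tail, use their heads in the same way. ∎

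### B.3 Proof of Claim 3.1

Distinct $n$-cycles $\sigma$ and $\tau$ have the same sign. Thus $\sigma^{-1}\tau$ is neither the identity nor a transposition, and it moves at least three points. At each of them, $\sigma(i)\ne\tau(i)$. ∎

### B.4 Proof of Observation 3.1

Two distinct arcs conflict if they have the same tail, have the same head, or are opposite. Otherwise they are vertex-disjoint or form a path of length two, and so extend to a tour. Hence the neighbours of $(i,j)$ are the three listed sets, and each set is a clique. For $k,\ell\notin\{i,j\}$, the arcs $(i,k)$, $(\ell,j)$ and $(j,i)$ have distinct tails and distinct heads, and no two are opposite. So no edge joins two of the sets. ∎

### B.5 Proof of Lemma 3.2

The substitution defining $H^{(k)}$ keeps exactly the tours that begin $1,2,\dots,k$. Each contributes the product of its remaining arcs, which lead from $k$ through all of $[k+1,n]$ to $1$. In particular, $H^{(n)}=x_{n,1}$. For $k<n$, group these tours by the vertex $j$ that follows $k$. Exchanging the names $k+1$ and $j$ shows that this group contributes $x_{k,j}H^{(k+1)}(\mathbf x^{(k+1)\leftrightarrow j})$. So all $\Delta_k(H)$ vanish.

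If $g\ne H$, take the largest $k$ with $g^{(k)}\ne H^{(k)}$. Then
$$\Delta_k(g)=\Delta_k(g)-\Delta_k(H)=g^{(k)}-H^{(k)},$$
which is nonzero and has degree at most $n$. ∎

## C Missing Proofs from Section 4

### C.1 Proof of Proposition 4.1

Let $f=H(A\mathbf x)$. By Lemma 2.2, except with probability $N^2\varepsilon$, the matrices $AB_iA^{-1}$ form a basis of $\mathfrak g_H$. By Proposition 3.1 they are diagonal, and any two diagonal positions differ in at least one of them. Their common eigenspaces are therefore the $N$ coordinate axes. Step 2 computes the common eigenspaces of the $B_i$, which are the images of these axes under $A^{-1}$. Hence $D=A^{-1}PS$ for some permutation matrix $P$ and scaling matrix $S$. ∎

### C.2 Proof of Proposition 4.2

Through $P$, each variable of $g$ stands for an arc. Since $g$ is multilinear, $\partial^2g/\partial u\,\partial v$ is zero exactly when no monomial contains both $u$ and $v$. So, except with probability $N^2\varepsilon$, the graph $\Gamma$ is the conflict graph.

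For $n=3$, the polynomial $g$ has two monomials, on disjoint triples of variables. These triples are the triangles of Step 2, and the claim follows.

Let $n\ge4$. By Observation 3.1, $\bar u$ is the opposite of $u$. Moreover, $u_2,\dots,u_n$ are all the arcs leaving some vertex, or all the arcs entering it. Reversing all arcs and renumbering the vertices both preserve $H$. We may therefore choose the correspondence between variables and arcs so that $u_j$ stands for $(1,j)$.

Then $\bar u_j$ stands for $(j,1)$. Any other variable stands for an inner arc $(i,j)$, whose only neighbour in the list is $u_j$. Thus $h(u)$ is always the head of $u$, and $h(\bar u)$ is its tail. Step 6 gives each variable the name of its arc. ∎

### C.3 Proof of Proposition 4.3

By (2), Step 1 produces $r_e=t_e/t_{d_C}$ for all $e\in C$. The $n-2$ inner arcs of any tour $T$ form a directed path, so they lie in a single component $C$ of the link graph. By (1),
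$$w(T)=c\,t_{d_C}^{\,n-2}\,r(T).$$
Taking $T=T_C$ shows that $\kappa_C=c\,t_{d_C}^{\,n-2}$. Hence each $\kappa_C/\kappa$ is the $(n-2)$-th power of a nonzero element of $\mathbb F$, and Step 3 succeeds. Whichever roots it chooses, every tour $T$ with inner arcs in $C$ satisfies
$$\prod_{e\in T}s'_e=\kappa\,\rho_C^{\,n-2}\,r(T)=\kappa_C\,r(T)=w(T).$$
So $H(S'\mathbf x)$ and $H(S\mathbf x)$ have the same coefficients. ∎
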